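\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}{Lemma}[section]
\def\P{{\mathbf P}}
\def\E{{\mathbf E}}
\def\1{{\mathbf 1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Viterbi processes beyond Markov models:\\ a polylogarithmic threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maximum a posteriori (Viterbi) paths are known to stabilize in finite-state Markov models that have barriers and in certain convex state space models. We ask which property of the hidden process is responsible. Suppose that joining two hidden paths of total length $n$ changes their log-prior by at most $J(n)$. For finitely many emission distributions with atomless likelihood ratios, we prove that a stationary Viterbi process exists whenever $J(n)=o(\log^{3/2}n)$. Every asymptotically optimal path agrees with it at all but a vanishing fraction of times. No Markov property is assumed, and the bounds do not involve the number of hidden states. A counterexample shows that $J(n)=O(\log^{2+\epsilon}n)$ is not enough. Thus the threshold is polylogarithmic, far below the order $\sqrt n$ that the central limit theorem suggests. For bounded $J$ we also obtain the infinite Viterbi alignment under a continuity condition, and a Viterbi process for continuous signals in Gaussian noise without convexity.
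\end{abstract}

\section{Introduction}\label{sec:intro}
Let $Y=(Y_t)_{t\in\mathbb Z}$ be a hidden process with values in a set $A$ of \emph{labels}. Except in Theorem~\ref{th:cont}, $A$ is finite and has $q\ge2$ elements. Each label $a$ has an emission distribution $P_a$ with a positive density $f_a$ relative to a common reference measure. We also allow an observed process of covariates $Z=(Z_t)_{t\in\mathbb Z}$, which is trivial in most applications.

\begin{definition}
We call $(Z,Y,X)$ a \emph{hidden process model} if $(Z,Y)$ is stationary and ergodic and, given $(Z,Y)$, the observations $X_t$ are independent with $X_t\sim P_{Y_t}$.
\end{definition}

The process $(Z,Y,X)$ is then stationary and ergodic. A hidden Markov model (HMM) is the case in which $Y$ is a Markov chain or a function of one. In the latter case many states may share a label, as they do in convolutional codes and in speech models with tied emissions.

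Put $\ell_t(a)=\log f_a(X_t)$. On a finite interval $I\subset\mathbb Z$, the \emph{Viterbi alignment} $v^I$ maximizes the score
\begin{equation}\label{eq:score}
w_I(u)=\Phi_I(u)+\sum_{t\in I}\ell_t(u_t),\qquad u\in A^I,
\end{equation}
where $\Phi_I$ is the log-prior used by the decoder. Enlarging $I$ may change the alignment everywhere. Hence it is not clear that the error rate of the decoder, or the empirical measures used in Viterbi training, have limits. They do if the alignments approach a single stationary process.

We show that this happens whenever paths can be cut and rejoined at a small prior cost. The argument compares two facts about a pair of nearly optimal paths. First, their running scores must stay close, since otherwise one path could be improved by a piece of the other. Second, the pair can be chosen so that any one observation may be resampled without altering either path. If the paths disagree at that time, resampling adds a step to the difference of their running scores. A random function on $n$ points that can conceal a step at most locations must have range at least of order $\log^{3/2}n$. When splicing costs less than this, the two paths must agree at most times.

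\subsection{Previous related work and contribution of this work}
Caliebe and R\"osler \cite{CR} constructed infinite alignments for special HMMs. Lember and Koloydenko \cite{LK}, whose paper is our starting point, treated finite-state HMMs by exhibiting barriers: blocks of observations that force the alignment through a given state. They assume a cluster condition, and that each state dominates all others on some set of observations. Lember and Sova \cite{LS1,LS2} relaxed these assumptions and extended the method to pairwise Markov models. The resulting processes underlie adjusted Viterbi training \cite{AVT} and the theory of segmentation risks \cite{KL}. For continuous state spaces, Chigansky and Ritov \cite{ChR} and Whiteley, Jones and Domanski \cite{WJD} obtained limits by regeneration or convexity. All of these works use the Markov property.

In statistical mechanics, \eqref{eq:score} describes a spin chain in a random field, and the splicing cost is its boundary energy. The argument of Imry and Ma \cite{IM} compares this energy with fluctuations of order $\sqrt n$. Its rigorous general forms, due to Aizenman and Wehr \cite{AW} and to Dario, Harel and Peled \cite{DHP}, control \emph{spatial averages} of the labels. Without monotonicity they do not show that two optimal paths agree site by site. The requirement that all nearly optimal solutions be close to the optimum is Aldous's asymptotic essential uniqueness \cite{Al}. It is studied for particular dynamic programs in \cite{ABL}.

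We prove essential uniqueness, and existence of the Viterbi process, for every prior with splicing cost $o(\log^{3/2}n)$. We also show that existence can fail at cost $\log^{2+\epsilon}n$. Unlike the barrier theorems, our results exclude discrete emissions and do not assert regeneration.

Three ingredients have close antecedents. Lemma~\ref{lem:step} is a version for exchangeable pairs of the lower bounds for private continual counting of Bairaktari, Dahl and Larsen \cite{BDL} and Harrison and Leeman \cite{HL}. Maxima are telescoped along a tree in \cite{BDL}, and a clipped tree martingale of the kind used here appears in \cite{HL}. The resampling step rests on the observation behind the isolation lemma \cite{MVV}. The counterexample places on a binary tree the solvable Gumbel model of Brunet and Derrida \cite{BD}, whose genealogy is analyzed in \cite{Co}. We prove the forms of these facts that we need.

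\subsection{Organization of the rest of the paper}
Section~\ref{sec:con} defines the splicing cost and the decoders whose limit is the Viterbi process. Section~\ref{sec:exist} contains the existence theorems, examples and the counterexample. The proofs are in \S\ref{sec:proof}, and \S\ref{sec:end} discusses what remains open.

\section{Construction}\label{sec:con}
\subsection{Splicing}
A \emph{prior score} is a family of functions $\Phi_I:A^I\to[-\infty,\infty)$, none identically $-\infty$, indexed by finite intervals of integers. It may depend measurably on $Z$, and it is invariant under simultaneous shifts of $I$ and $Z$. It need not be related to the law of $Y$. We write $uv$ for the concatenation of words.

\begin{definition}\label{def:splice}
Let $J\ge0$ be a nondecreasing function and $g\ge0$ an integer. A prior score has \emph{splicing cost} $J$ and \emph{gap} $g$ if the following holds for all adjacent intervals $I<I'$ of total length $n$ and all $u\in A^I$, $v\in A^{I'}$. First,
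\[
\Phi_{I\cup I'}(uv)\le\Phi_I(u)+\Phi_{I'}(v)+J(n).
\]
Second, some word $z$, equal to $uv$ outside the last $g$ sites of $I$ and the first $g$ sites of $I'$, satisfies
\[
\Phi_{I\cup I'}(z)\ge\Phi_I(u)+\Phi_{I'}(v)-J(n).
\]
\end{definition}

For $g=0$ this says that $\Phi$ is additive up to an error $J(n)$. A positive gap allows forbidden transitions. Changing the labels within the gap around a cut after time $s$ changes the log-likelihood by at most
\[
\Lambda_s=\sum_{t=s-g+1}^{s+g}\omega_t,\qquad \omega_t=\max_{a,b}\,\bigl(\ell_t(a)-\ell_t(b)\bigr).
\]
If $g=0$, then $\Lambda_s=0$. For finite $A$ we make the following standing assumption.

\medskip
\noindent\textbf{(N)} For $a\ne b$, the variable $\log(f_a/f_b)$ has no atoms under any of the emission distributions. If $g>0$, then $\omega_t$ also has a finite exponential moment under each of them.
\medskip

Any family of distinct nondegenerate Gaussian distributions satisfies (N). Under (N), $v^I$ is almost surely unique, and
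\[
Q(r)=\max_{a\ne b}\,\max_{c}\,\sup_{y\in\mathbb R}P_c\bigl(|\log(f_a/f_b)-y|\le r\bigr)
\]
tends to zero with $r$. The exponential moment and Jensen's inequality give
\begin{equation}\label{eq:Jbar}
\bar J(n):=J(n)+\E\max_{1\le s\le n}\Lambda_s\le J(n)+C(g+\log n),
\end{equation}
where $C$ depends only on the emission distributions.

\subsection{Nearly optimal paths}
Let $F_I=\max w_I$. The \emph{slack} of a path $u$ on $I$ is $\sigma_I(u)=F_I-w_I(u)$, where $u$ is restricted to $I$ if it is longer. Definition~\ref{def:splice} gives $F_{I\cup I'}\ge F_I+F_{I'}-J(n)-\Lambda_s$ with $s=\max I$. Therefore
\begin{equation}\label{eq:slack}
\sigma_I(u)+\sigma_{I'}(u)\le\sigma_{I\cup I'}(u)+2J(n)+\Lambda_s .
\end{equation}
Let $d_I(u,u')$ count the times $t\in I$ with $u_t\ne u'_t$. The relative diameter of the set of $\theta$-optimal paths is
\[
D_I(\theta)=|I|^{-1}\max\{d_I(u,u'):\ \sigma_I(u)\le\theta,\ \sigma_I(u')\le\theta\}.
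\]

\subsection{Piecewise alignment}
Decode each window of length $n$ separately. Let $V^{(n)}_t$ be the most frequent label among the $v^B_t$, as $B$ ranges over the $n$ windows containing $t$. Ties are broken by a fixed order on $A$. The process $V^{(n)}$ is a \emph{stationary coding} of $(Z,X)$, that is, a measurable function of $(Z,X)$ that commutes with the shift.

\begin{definition}
A \emph{Viterbi process} is a stationary coding $V$ of $(Z,X)$ such that $d_{[1,N]}(v^{[1,N]},V)/N\to0$ almost surely. The \emph{infinite alignment} exists if, almost surely, $v^{[1,N]}_t$ is eventually constant in $N$ for every $t\ge1$.
\end{definition}

The first notion is the one that yields ergodic theorems for the decoder. The second is the pointwise limit studied in \cite{LK,LS1}.

\section{Existence}\label{sec:exist}
\subsection{Main results}
The basic estimate depends on the prior only through its cost and gap.

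\begin{theorem}\label{th:bound}
There is an absolute constant $C$ such that, for all $n\ge2$, $\theta\ge0$ and $r>0$,
\[
\E D_{[1,n]}(\theta)\le q^2Q(r)+C\left(\frac{\theta+\bar J(n)+r}{r\log^{3/2}n}\right)^{1/3}.
\]
\end{theorem}

Suppose that $J$ is constant and $I\subset[1,N]$. Two applications of \eqref{eq:slack} and Markov's inequality give
\[
\E\, d_I(v^I,v^{[1,N]})/|I|\le\E D_I(\theta)+(4J+2\E\Lambda_0)/\theta .
\]
Given $\delta>0$, take $\theta$ to be a large multiple of $1+J+g$. Then decoding a window of length
\begin{equation}\label{eq:window}
|I|\ge\exp\bigl(C_\delta(1+J+g)^{2/3}\bigr)
\end{equation}
reproduces the full alignment there, up to an expected fraction $\delta$ of the labels. The constant $C_\delta$ depends only on $\delta$ and the emission distributions.

\begin{theorem}\label{th:main}
If $J(n)=o(\log^{3/2}n)$, then $V^{(n)}$ converges in probability at each time to a Viterbi process $V$. Almost surely, every sequence of paths $u^N\in A^{[1,N]}$ with $\sigma_{[1,N]}(u^N)=o(N)$ satisfies
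\[
d_{[1,N]}(u^N,V)=o(N).
\]
\end{theorem}

The process $(Z,Y,X,V)$ is stationary and ergodic. Hence, for each $k\ge0$ and each bounded measurable $\psi$, almost surely
\[
\frac1N\sum_{t=1}^{N-k}\psi\bigl((X,Y,v^{[1,N]})_{t:t+k}\bigr)\longrightarrow\E\,\psi\bigl((X,Y,V)_{0:k}\bigr).
\]
This includes the error rate, the transition frequencies and the empirical measures of Viterbi training.

For pointwise convergence we add a condition that weakens the Markov property. Call a prior score \emph{continuous} if there are numbers $\epsilon_k\to0$ with the following property. Whenever $u\in A^{[1,m]}$ and $v\in A^{[1,n]}$ agree on $[s-k+1,s+k]\subset[1,\min(m,n)]$,
\begin{equation}\label{eq:cross}
\Phi_{[1,n]}(u_{1:s}v_{s+1:n})+\Phi_{[1,m]}(v_{1:s}u_{s+1:m})\ge\Phi_{[1,m]}(u)+\Phi_{[1,n]}(v)-\epsilon_k .
\end{equation}

\begin{theorem}\label{th:inf}
If the prior score is continuous and $J$ is bounded, then the infinite alignment exists. Almost surely, it agrees with $V$ outside a set of times of density zero.
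\end{theorem}

In Gaussian noise the labels may form a continuum.

\begin{theorem}\label{th:cont}
Let $A$ be a compact subset of a Euclidean space. Let $X_t=Y_t+\xi_t$, where the $\xi_t$ are independent standard Gaussian vectors, independent of $(Z,Y)$. Suppose that the $\Phi_I$ are upper semicontinuous and have gap $0$ and bounded splicing cost. Then there is an $A$-valued stationary coding $V$ of $(Z,X)$ such that
\[
\frac1N\sum_{t=1}^N\E\,\bigl|v^{[1,N]}_t-V_t\bigr|^2\longrightarrow0 .
\]
\end{theorem}

\subsection{Examples}
\begin{example}[Finite HMMs]
Let $Y$ be a function of a stationary, irreducible and aperiodic finite chain. Let $\Phi_I(u)$ be the largest log-probability of a state path with labels $u$. Choose $g$ so that the $g$th power of the transition matrix is positive. Any two paths can be joined by $g$ transitions, so the cost is bounded and Theorem~\ref{th:main} applies. If the labels are the states, \eqref{eq:cross} holds with $\epsilon_k=0$. Thus, under (N), the infinite alignment exists without the dominance condition of \cite{LK}.
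\end{example}

\begin{example}[Arbitrary state spaces]
Suppose that a chain has a bounded stationary density $\pi$ and a transition density $p$ with $|\log(p(s,s')/\pi(s'))|\le J$. Let $\Phi_I(u)$ be the supremum of the log-density over state paths with labels $u$. This score has cost $J$ and gap $0$, so Theorem~\ref{th:main} applies to any finite labeling. Theorem~\ref{th:cont} applies to any continuous vector-valued labeling when the state space is compact and $p,\pi$ are continuous. The state space may have infinite dimension.
\end{example}

\begin{example}[Most probable annotation]
Let $Y$ be a function of a stationary finite chain with positive transitions, and let $\Phi_I(u)=\log\P(Y_I=u)$. The states are now summed out, and finding such most probable label sequences is NP-hard for general HMMs \cite{BBV}. The gap is $0$ and the cost is at most $\max_{i,j}|\log(p_{ij}/\pi_j)|$. Condition \eqref{eq:cross} follows from the contraction of Hilbert's projective metric by positive matrices. Hence Theorems~\ref{th:main} and~\ref{th:inf} apply. By \eqref{eq:window}, windows of a fixed length recover all but an expected fraction $\delta$ of the most probable annotation in time linear in $N$.
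\end{example}

\begin{example}[Long memory]
Let $\Phi_I(u)=\sum_{B\subset I}\phi_B(u_B)$ for a shift-invariant family of interactions. One may take $J(n)$ to be the sum of $\|\phi_B\|_\infty$ over the sets of diameter less than $n$ that straddle a given cut. Pair interactions of size $O(|s-t|^{-2})$, with arbitrary signs, give $J(n)=O(\log n)$.
\end{example}

\begin{example}[Convolutional codes]
Consider a feedforward encoder with $2^\nu$ states on a Gaussian channel. The labels are its output blocks. Let $\Phi_I$ be $0$ on segments of codewords and $-\infty$ elsewhere. Then $J=0$ and $g=\nu$. For a fixed block size, noise level and accuracy, \eqref{eq:window} gives a window of length $2^{O(\nu^{2/3})}$ for every code, also at rates above capacity.
\end{example}

\subsection{Counterexample}
Two fixed paths that differ at a positive fraction of $n$ sites have a log-likelihood ratio with fluctuations of order at least $\sqrt n$. One might therefore expect any cost $o(\sqrt n)$ to be harmless. This is false.

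\begin{theorem}\label{th:counter}
Fix emission distributions satisfying (N), and let the $Y_t$ be independent and uniform on $A$. Let $4\le h_1\le h_2\le\cdots$ satisfy $\sum_j1/h_j<\infty$. There are covariates $Z$, independent of $Y$, and a real-valued prior score with gap $0$ and cost
\[
J(n)\le C\sum_{j\le\log_2n}h_j
\]
for which no Viterbi process exists. In particular, this can happen with $J(n)=O(\log^{2+\epsilon}n)$ for any $\epsilon>0$.
\end{theorem}

\section{Proofs of the main results}\label{sec:proof}
\subsection{Proof of Theorem \ref{th:bound}}
The proof has four parts. The first concerns an arbitrary random vector, and the others apply it to a pair of paths.

\subsubsection{Concealing a step}
\begin{lemma}\label{lem:step}
Let $N=5^L$ with $L\ge1$, and let $S$ be a random vector in $\mathbb R^N$ with $\E\|S\|_\infty\le\beta$. Suppose that for each $t\in[1,N]$ there is a random variable $\Delta_t$ such that the pair $(S,\,S+\Delta_t\1_{[t,N]})$ is exchangeable. Then, for every $r>0$,
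\[
\frac1N\sum_{t=1}^N\P(|\Delta_t|>r)\le\frac{46}{\sqrt L}+180\left(\frac{\beta}{rL^{3/2}}\right)^{1/2}.
\]
\end{lemma}
\begin{IEEEproof}
Divide $[1,N]$ repeatedly into five equal parts, and write $I^1,\dots,I^5$ for the parts of $I$ from left to right. Let $\tau$ be uniform on $[1,N]$ and independent of everything else. Let $[1,N]=I_0\supset I_1\supset\dots\supset I_L=\{\tau\}$ be the intervals containing it. Put $M(I)=\max_{s\in I}S_s$ and, for $0\le j<L$,
\[
W_j=2M(I_j^3)-M(I_j^1)-M(I_j^5),\qquad
\varepsilon_j=\1\{\tau\in I_j^2\}-\1\{\tau\in I_j^4\}.
\]
The coefficients in $W_j$ sum to zero, so
\[
|W_j|\le2\sum_{i=1}^5\bigl(M(I_j)-M(I_j^i)\bigr)=10\,\E\bigl[M(I_j)-M(I_{j+1})\mid S,I_j\bigr].
\]
Taking expectations and telescoping gives
\begin{equation}\label{eq:tele}
\E\sum_j|W_j|\le20\beta .
\end{equation}

Fix $\alpha\ge r$, and let $\varphi(y)$ be $y/(2\alpha)$ clipped to $[-1,1]$. Define
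\[
T=\sum_{j=0}^{L-1}\varepsilon_j\varphi(W_j).
\]
Given $S$, the summands are martingale differences bounded by one. Thus $\E|T|\le\sqrt L$.

Write $\Delta=\Delta_\tau$, and let $\tilde T$ be the same statistic computed from $S+\Delta\1_{[\tau,N]}$. Exchanging the two vectors reverses the sign of $\Delta$. Hence
\begin{equation}\label{eq:exch}
\E[(\tilde T-T)\sgn\Delta]=-2\E[T\sgn\Delta]\le2\sqrt L .
\end{equation}
On the other hand, when $\varepsilon_j\ne0$ the step changes $W_j$ by exactly $\varepsilon_j\Delta$. Since $\varphi$ is nondecreasing,
\[
(\tilde T-T)\sgn\Delta=\sum_{j:\,\varepsilon_j\ne0}|\varphi(W_j+\varepsilon_j\Delta)-\varphi(W_j)| .
\]
If $|\Delta|>r$, each term with $|W_j|\le\alpha$ is at least $r/(2\alpha)$.

The number of nonzero $\varepsilon_j$ is binomial with parameters $L$ and $2/5$. By Chebyshev's inequality, it is below $L/5$ with probability at most $6/L$. By \eqref{eq:tele}, more than $L/10$ of the $|W_j|$ exceed $\alpha$ with probability at most $200\beta/(\alpha L)$. Outside these two events, at least $L/10$ terms have $|W_j|\le\alpha$. Comparison with \eqref{eq:exch} yields
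\[
\P(|\Delta|>r)\le\frac6L+\frac{200\beta}{\alpha L}+\frac{40\alpha}{r\sqrt L}.
\]
Take $\alpha=r+(5\beta r/\sqrt L)^{1/2}$.
\end{IEEEproof}

\subsubsection{A pair of paths}
In the rest of this proof we omit the subscript $[1,n]$. Fix $\Theta>0$, and let $(U,U')$ maximize
\begin{equation}\label{eq:pair}
w(u)+w(u')+\Theta\,d(u,u')/n ,
\end{equation}
with ties broken by a fixed order on pairs. Comparison with two copies of the Viterbi alignment gives $\sigma(U)+\sigma(U')\le\Theta$. Comparison with a pair attaining $D(\theta)$ gives
\begin{equation}\label{eq:Dpair}
D(\theta)\le d(U,U')/n+2\theta/\Theta .
\end{equation}

Let $L=\lceil\log_5n\rceil$ and $N=5^L\le5n$. Define the difference of running scores
\[
S_s=w_{[1,s]}(U)-w_{[1,s]}(U'),\qquad 1\le s\le n,
\]
and put $S_s=S_n$ for $n<s\le N$. By \eqref{eq:slack}, the slacks of $U$ and $U'$ on $[1,s]$ both lie between $0$ and $\Theta+2J(n)+\Lambda_s$. Therefore
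\begin{equation}\label{eq:Sbound}
\E\|S\|_\infty\le\Theta+2\bar J(n).
\end{equation}

\subsubsection{Resampling one observation}
Fix $t\le n$. Let $\mathcal G$ be generated by $Z$, $Y$ and the $X_s$ with $s\ne t$. Call the multiset $\{u_t,u'_t\}$ the \emph{type} of a pair $(u,u')$. The observation $X_t$ contributes the same amount to \eqref{eq:pair} for all pairs of one type. So the first maximizer within each type is $\mathcal G$-measurable. It follows that $(U,U')$ is determined by $\mathcal G$ and its own type.

Let $\tilde X_t$ be a conditionally independent copy of $X_t$, given $\mathcal G$ and this type. The observation sequences before and after replacing $X_t$ by $\tilde X_t$ are exchangeable given $(Z,Y)$, and almost surely they produce the same pair $(U,U')$. The replacement therefore adds $\Delta_t\1_{[t,N]}$ to $S$, where
\[
\Delta_t=\log\frac{f_{U_t}}{f_{U'_t}}(\tilde X_t)-\log\frac{f_{U_t}}{f_{U'_t}}(X_t).
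\]
With $\Delta_t=0$ for $t>n$, the hypothesis of Lemma~\ref{lem:step} holds.

Suppose that a type $\{a,b\}$ with $a\ne b$ has probability $p>0$ given $\mathcal G$. Conditionally on this type, the law of $\tilde X_t$ is at most $P_{Y_t}/p$. The conditional probability of $|\Delta_t|\le r$ is thus at most $Q(r)/p$. Multiplying by $p$ and summing over types, we get
\begin{equation}\label{eq:small}
\P(U_t\ne U'_t,\ |\Delta_t|\le r)\le q^2Q(r).
\end{equation}

\subsubsection{Choice of $\Theta$}
Lemma~\ref{lem:step} and \eqref{eq:Dpair}--\eqref{eq:small} give
\[
\E D(\theta)\le q^2Q(r)+\frac{2\theta}{\Theta}+\frac{230}{\sqrt L}+900\left(\frac{\Theta+2\bar J(n)}{rL^{3/2}}\right)^{1/2}.
\]
Put $x=(\theta+\bar J(n)+r)/(rL^{3/2})$. We may assume $x\le1$, since $D(\theta)\le1$. For $\Theta=x^{2/3}rL^{3/2}$, each of the last three terms is at most an absolute constant times $x^{1/3}$. As $L\ge\log n/\log5$, the theorem follows. \hfill$\blacksquare$

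\subsection{Proof of Theorem \ref{th:main}}
\subsubsection{Parameters}
Let $J^*(n)=\sum_{i\ge1}2^{-i}J(2^in)$. The hypothesis implies $J^*(n)=o(\log^{3/2}n)$. Choose $\theta_n>0$ such that $\theta_n=o(\log^{3/2}n)$ and $(1+J^*(n))/\theta_n\to0$. Put
\[
\delta_n=\E D_{[1,n]}(\theta_n)+\frac{2J^*(n)+\E\Lambda_0}{\theta_n}.
\]
By Theorem~\ref{th:bound} and \eqref{eq:Jbar}, $\limsup\delta_n\le q^2Q(r)$ for every $r>0$. Hence $\delta_n\to0$.

\subsubsection{Slack on a typical window}
Fix $n$, and let $N\ge n$. For an offset $\rho\in(-n,0]$, consider the nested partitions with cuts after the times in $\rho+2^in\mathbb Z$, $i\ge0$. A single cell of length at most $4N$ contains $[1,N]$. Starting from this cell, bisect down to length $n$, and apply \eqref{eq:slack} to the intersections of the cells with $[1,N]$. At most $N/(2^in)+2$ cells of length $2^in$ are involved. The terms containing $J$ therefore add up to at most $2(N/n)J^*(n)+o(N)$.

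Now sum over the $n$ offsets, dropping the nonnegative slacks of incomplete windows. Each cut is used once, and each window $B\subset[1,N]$ of length $n$ occurs once. For every path $u$ we obtain
\begin{equation}\label{eq:sumslack}
\sum_B\sigma_B(u)\le n\sigma_{[1,N]}(u)+2NJ^*(n)+\sum_{s=1}^{N}\Lambda_s+o(N).
\end{equation}
The last term is deterministic and does not depend on $u$.

\subsubsection{Passage to the limit}
For each window,
\[
d_B(u,v^B)/n\le D_B(\theta_n)+\sigma_B(u)/\theta_n .
\]
If $u_t\ne V^{(n)}_t$, then at least half of the windows containing $t$ have $v^B_t\ne u_t$. Hence
\[
d_{[1,N]}(u,V^{(n)})\le2n+\frac2n\sum_Bd_B(u,v^B).
\]
Apply \eqref{eq:sumslack}, and the ergodic theorem to $D_B(\theta_n)$ and $\Lambda_s$. On one event of probability one, for all $n$ and all sequences $u^N$ with slack $o(N)$,
\begin{equation}\label{eq:close}
\limsup_{N\to\infty}d_{[1,N]}(u^N,V^{(n)})/N\le2\delta_n .
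\end{equation}

Take $u^N=v^{[1,N]}$. The triangle inequality and the ergodic theorem give $\P(V_0^{(n)}\ne V_0^{(m)})\le2\delta_n+2\delta_m$. Thus $V_0^{(n)}$ converges in probability to a function $V_0$ of $(Z,X)$, and $\P(V_0^{(n)}\ne V_0)\le2\delta_n$. Define $V_t$ by shifting. By \eqref{eq:close} and the ergodic theorem once more, $\limsup_N d_{[1,N]}(u^N,V)/N\le4\delta_n$ for every $n$ and every sequence with slack $o(N)$. Let $n\to\infty$. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{th:inf}}
\subsubsection{Subsequential limits}
We may take $J$ constant. If $u$ is a pointwise limit of a subsequence of the alignments $v^{[1,N]}$, then \eqref{eq:slack} gives $\sigma_{[1,s]}(u)\le2J+\Lambda_s$ for every $s$. This is $o(s)$ almost surely. By Theorem~\ref{th:main}, every such $u$ agrees with $V$ outside a set of density zero. In particular, any two subsequential limits agree on arbitrarily long intervals, arbitrarily far to the right.

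\subsubsection{Labels that recur}
Fix $t$, and put $\gamma_N(a)=\min\{\sigma_{[1,N]}(u):u_t=a\}$. We claim that $\gamma_N(a)\to0$ if $v_t^{[1,m_i]}=a$ along some sequence $m_i\to\infty$.

Otherwise $\gamma_{n_i}(a)>\epsilon>0$ along a sequence $n_i\to\infty$. Pass to a subsequence along which both $v^{[1,m_i]}$ and $v^{[1,n_i]}$ converge pointwise. Choose $k$ with $\epsilon_k<\epsilon$. For some $s\ge t$ and all large $i$, the two alignments agree on $[s-k+1,s+k]$. Exchange their parts after time $s$. This preserves the sum of the log-likelihoods. By \eqref{eq:cross}, the slacks of the two new paths add up to at most $\epsilon_k$. One of these paths has length $n_i$ and label $a$ at time $t$, which contradicts $\gamma_{n_i}(a)>\epsilon$.

\subsubsection{Exclusion of ties}
Suppose that two labels $a\ne b$ both occur infinitely often at time $t$. By the claim,
\[
\bigl(\gamma_N(a)+\ell_t(a)\bigr)-\bigl(\gamma_N(b)+\ell_t(b)\bigr)\longrightarrow\ell_t(a)-\ell_t(b).
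\]
The left side does not depend on $X_t$, because $F_{[1,N]}$ cancels. Given $Z$, $Y$ and the other observations, the right side has no atoms. The event therefore has probability zero. A union over $t,a,b$ completes the proof. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{th:cont}}
Here resampling may move the whole path, so we use Gaussian integration by parts instead. Take $J$ constant. Constants $C$ depend only on $A$, its ambient dimension and $J$.

\subsubsection{An average over scales}
Condition on $(Z,Y)$ and write $x=(X_1,\dots,X_N)$. Absorb $-|u_t|^2/2$ into the prior and drop the terms that do not involve $u$. Then $w_I(u)=\Phi_I(u)+\sum_{t\in I}\langle x_t,u_t\rangle$. The function $F_I$ is convex and Lipschitz in $x$. Almost everywhere it is differentiable, and there the maximizer $v^I$ is unique and equals $\nabla F_I$.

Let $B\subset[1,N]$ be an interval of length $2^L$. For $t\in B$ and $0\le j<L$, let $I_j(t)$ be the dyadic subinterval of $B$ of length $2^j$ that contains $t$. Let $I'_j(t)$ be its sibling. Write $\av_t$ for the average over $t\in B$, and put $\|y\|_I^2=|I|^{-1}\sum_{t\in I}|y_t|^2$. Set
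\[
u=v^{[1,N]},\qquad m_t=m_t^B=\frac1L\sum_{j=0}^{L-1}v_t^{I_j(t)} .
\]
We shall prove that
\begin{equation}\label{eq:um}
\E\|u-m\|_B^2\le CL^{-1/6}.
\end{equation}
For any numbers $c_I$, orthogonality of the Haar functions gives
\begin{equation}\label{eq:haar}
\av_t\Bigl(\sum_j\bigl(c_{I_j(t)}-c_{I'_j(t)}\bigr)\Bigr)^2\le4\sum_j\av_t\,c_{I_j(t)}^2 .
\end{equation}

\subsubsection{Smoothing}
Let $\bar u$ and $\bar m$ be the convolutions in $x$ of $u$ and $m$ with a standard mollifier of radius $\eta$. The Jacobian $H=(H_{ts})$ of $\bar u$ is the Hessian of a convex function, so it is symmetric and positive semidefinite. Write $\dv_t$ for divergence in $x_t$. By convexity and Gaussian integration by parts,
\begin{equation}\label{eq:trace}
\dv_t\bar u_t\ge0,\qquad\E\dv_t\bar u_t=\E\langle\xi_t,\bar u_t\rangle\le C .
\end{equation}
The same statements hold for $\bar m_t$.

Fix $\kappa>0$. For each dyadic $I\subset B$, define
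\[
\Gamma_I=\min_{y\in A^I}\bigl\{\sigma_I(y)+\kappa\|y-\bar u\|_I^2\bigr\},
\]
and let $y^I$ be a minimizer. Since $\sigma_I(u)\le4J$ by \eqref{eq:slack},
\begin{equation}\label{eq:Gamma}
\kappa\|y^I-\bar u\|_I^2\le\Gamma_I\le\Gamma^*:=4J+\kappa\max_{t\in B}|u_t-\bar u_t|^2 .
\end{equation}
The function $\Gamma_I-F_I$ is a minimum of smooth functions of $x$ with uniformly bounded gradients. It is therefore Lipschitz. Wherever it is differentiable, its gradient equals that of any function attaining the minimum. Thus, almost everywhere,
\begin{equation}\label{eq:grad}
\nabla_t\Gamma_I=\1\{t\in I\}(v^I_t-y^I_t)+\frac{2\kappa}{|I|}\sum_{s\in I}H_{ts}(\bar u_s-y^I_s).
\end{equation}

\subsubsection{The test function}
Put $T_t=\sum_j(\Gamma_{I_j(t)}-\Gamma_{I'_j(t)})$. By \eqref{eq:haar}, $\av_tT_t^2\le4L(\Gamma^*)^2$. By \eqref{eq:grad},
\begin{equation}\label{eq:gradT}
\nabla_tT_t=L(m_t-\bar u_t)+\sum_j\bigl(\bar u_t-y_t^{I_j(t)}\bigr)+R_t ,
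\end{equation}
where $R_t$ collects the terms containing $H$. By \eqref{eq:Gamma}, the norm of the middle sum has average at most $L(\Gamma^*/\kappa)^{1/2}$.

To bound $R_t$, write the restriction of $H$ to $B$ as $\sum_iz^i(z^i)^{\mathsf T}$. Then
\[
R_t=\sum_iz^i_t\sum_j\bigl(c^i_{I_j(t)}-c^i_{I'_j(t)}\bigr),\qquad
c^i_I=\frac{2\kappa}{|I|}\sum_{s\in I}\langle z^i_s,\bar u_s-y^I_s\rangle .
\]
We have $|c^i_I|\le C\kappa\|z^i\|_I$. The Cauchy--Schwarz inequality and \eqref{eq:haar} give
\[
\av_t|R_t|\le C\kappa\sqrt L\sum_i\|z^i\|_B^2=C\kappa\sqrt L\,\av_t\dv_t\bar u_t .
\]
By \eqref{eq:trace}, the expectation of this is at most $C\kappa\sqrt L$.

\subsubsection{Integration by parts}
Let $e_t=\bar m_t-\bar u_t$, let $\varphi=\tanh$, and fix $b>0$. Integrating by parts in $x_t$ and using \eqref{eq:trace}, we find
\[
\E\bigl[\varphi'(T_t/b)\langle e_t,\nabla_tT_t\rangle\bigr]
=b\,\E\bigl[\varphi(T_t/b)\bigl(\langle\xi_t,e_t\rangle-\dv_te_t\bigr)\bigr]\le Cb .
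\]
Insert \eqref{eq:gradT}, average over $t$ and divide by $L$. Since $0\le1-\varphi'(y)\le\min(1,y^2)$,
\[
\E\av_t\langle e_t,m_t-\bar u_t\rangle\le C\left(\frac bL+\frac{\E\sqrt{\Gamma^*}}{\sqrt\kappa}+\frac{\kappa}{\sqrt L}+\frac{L\,\E(\Gamma^*)^2}{b^2}\right).
\]
Let $\eta\to0$. Then $\bar u\to u$, $\bar m\to m$ and $\Gamma^*\to4J$, boundedly and almost everywhere. The choice $b=L^{2/3}$, $\kappa=L^{1/3}$ proves \eqref{eq:um}.

\subsubsection{Passage to the limit}
Remove the conditioning. Let $M^{(L)}_t$ be the average of $m^B_t$ over the $2^L$ windows $B$ of length $2^L$ that contain $t$. This is a stationary coding of $(Z,X)$. Jensen's inequality and \eqref{eq:um} give
\[
\limsup_{N\to\infty}\frac1N\sum_{t=1}^N\E\bigl|v^{[1,N]}_t-M^{(L)}_t\bigr|^2\le CL^{-1/6}.
\]
By stationarity and the triangle inequality, $M^{(L)}_0$ is Cauchy in mean square. Its limit and the shifts of that limit form the required process $V$. It takes values in $A$ because $A$ is closed and contains every $v^{[1,N]}_t$. \hfill$\blacksquare$

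\subsection{Proof of Theorem \ref{th:counter}}
We choose the prior at random and then fix a suitable realization.

\subsubsection{The prior}
Let $Z_t=Z_0+t$, where $Z_0$ is Haar distributed on the $2$-adic integers and independent of $Y$. Then $(Z,Y)$ is ergodic. A \emph{cell of level $j$} is an interval of length $2^j$ whose left endpoint $t$ satisfies $Z_t\equiv0\pmod{2^j}$. Each cell of positive level has two children.

Put $K_0=q$ and $K_j=\max(q,\lceil e^{h_j+1}\rceil)$ for $j\ge1$. A cell of level $j$ carries a state in $\{1,\dots,K_j\}$, and the states at level $0$ are the labels. For each $j\ge1$ take a table $G_j(s;s',s'')$, indexed by the state of a cell and the states of its children. All entries are independent standard Gumbel variables, independent of $(Z,Y,X)$. Define
\[
\Phi_I(u)=\max\sum G_j(s;s',s'').
\]
The sum runs over the cells of positive level contained in $I$, each contributing the entry for its level and states. The maximum is over the states of these cells.

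\subsubsection{The cost}
A standard Gumbel variable exceeds $y$ in absolute value with probability at most $2e^{-y}$. The table $G_j$ has at most $K_j^3$ entries, so $\P(\|G_j\|_\infty>4\log K_j)\le2/K_j$. By the Borel--Cantelli lemma, almost every choice of tables satisfies $\|G_j\|_\infty\le Ch_j$ for all $j$, with some finite $C$.

At each level at most one cell straddles a given cut. If the terms of these cells are removed, the maximization splits into the two sides of the cut. Hence the gap is $0$, and the cost is at most $\sum_{2^j\le n}\|G_j\|_\infty$.

\subsubsection{The Viterbi recursion on the tree}
Maximizing $w_I$ splits into separate problems on the maximal cells contained in $I$. For a cell, let $\mu(s)$ be the best score on that cell given its state $s$. Thus $\mu=\ell_t$ on $\{t\}$. At level $j\ge1$,
\[
\mu(s)=\max_{s',s''}\{G_j(s;s',s'')+\mu'(s')+\mu''(s'')\},
\]
where $\mu'$ and $\mu''$ belong to the children.

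Recall the following property of independent standard Gumbel variables $G_i$ and constants $c_i$. The variable $\max_i(c_i+G_i)-\log\sum_ie^{c_i}$ is standard Gumbel. It is independent of the maximizing index, which equals $i$ with probability proportional to $e^{c_i}$.

Fix $t$ and condition on $(Z,X)$. Let $B_j$ be the cell of level $j$ containing $t$. Let $\pi_j$ be the probability vector proportional to $e^\mu$ on $B_j$. Let $\psi_j(s)$ be the optimal state of $B_{j-1}$ when $B_j$ has state $s$. Given $G_1,\dots,G_{j-1}$, the Gumbel property applies independently to each $s$. Hence $\pi_j$ is distributed as the normalization of $(1/E_1,\dots,1/E_{K_j})$, where the $E_i$ are independent standard exponentials. Independently of $\pi_j$, the $\psi_j(s)$ are independent with law $\pi_{j-1}$.

By induction, $\pi_1,\pi_2,\dots$ are independent. Given all of them, the variables $\psi_j(s)$ are independent over $j$ and $s$, and $\psi_j(s)$ has law $\pi_{j-1}$.

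\subsubsection{The probability of merging}
Two distinct states at level $j+1$ select the same state at level $j$ with conditional probability $\|\pi_j\|_2^2$. We claim that
\begin{equation}\label{eq:merge}
\E\|\pi_j\|_2^2\le1/h_j,\qquad j\ge1 .
\end{equation}
Put $K=K_j$ and $\Sigma=\sum_{i=2}^K1/E_i$. The density of $E_1$ is at most one, so
\[
\E\|\pi_j\|_2^2=K\,\E(1+E_1\Sigma)^{-2}\le K\,\E\,\Sigma^{-1}.
\]
The $i$th smallest of $E_2,\dots,E_K$ has mean $\sum_{l=1}^i1/(K-l)\le i/(K-i)$. Moreover, $\Sigma^{-1}$ is a concave increasing function of these order statistics. Jensen's inequality gives
\[
\E\,\Sigma^{-1}\le\Bigl(\sum_{i=1}^{K-1}\frac{K-i}{i}\Bigr)^{-1}\le\frac1{K(\log K-1)},
\]
which proves \eqref{eq:merge}.

Let $j<k$. The optimum on $B_j$ gives $B_j$ the state that maximizes $\pi_j$. The optimum on $B_k$ gives it a state with law $\pi_j$, conditionally independent of $\psi_1,\dots,\psi_j$. Consequently
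\[
\P\bigl(v_t^{B_j}\ne v_t^{B_k}\mid Z,X,(\pi_i)_{i\ge1}\bigr)=(1-\|\pi_j\|_\infty)\prod_{i=0}^{j-1}(1-\|\pi_i\|_2^2).
\]
For $j\ge1$, \eqref{eq:merge} gives $\E\|\pi_j\|_\infty\le1/2$. Also $\|\pi_0\|_2^2\le\|\pi_0\|_\infty<1$, because the densities are positive. Averaging over the tables and $X$, we obtain for all $0\le j<k$
\begin{equation}\label{eq:differ}
\P\bigl(v_t^{B_j}\ne v_t^{B_k}\mid Z\bigr)\ge c:=\tfrac12\,\E(1-\|\pi_0\|_\infty)\prod_{i\ge1}(1-1/h_i)>0 .
\end{equation}

\subsubsection{Fixing the tables}
Let $n=2^k$ with $k\ge1$, and let $t\le n$. With probability $(t-1)/n$, the cell of level $k$ containing $t$ begins in $[2,t]$. It is then contained in $[1,2n]$ but not in $[1,n]$. In that case the maximal cells around $t$ in these two intervals have different levels. By \eqref{eq:differ}, the quantity
\[
\rho_k=\E\bigl[d_{[1,n]}(v^{[1,n]},v^{[1,2n]})/n\ \big|\ G_1,G_2,\dots\bigr]
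\]
has mean at least $c/4$. Since $\rho_k\le1$, the reverse Fatou inequality shows that $\limsup_k\rho_k>0$ with positive probability. Fix tables for which this holds and the cost bound is satisfied. A Viterbi process for this prior would imply $\rho_k\to0$, by the triangle inequality and bounded convergence. So none exists. \hfill$\blacksquare$

\medskip
The failure does not depend on a wrongly specified prior. Generate the state of each cell from those of its children, giving $s$ probability $c_je^{G_j(s;s',s'')}$ for a small constant $c_j$. Spread the remaining probability uniformly over extra states, and use only extra states above a child that has one. With enough extra states, no most probable configuration contains any. The labels remain independent and uniform. Up to an additive constant, $\Phi_I(u)$ is then the log-probability of the best completion of $u$, as in ordinary Viterbi decoding.

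\section{Conclusion}\label{sec:end}
With atomless likelihood ratios, a bound on the cost of splicing is enough for the Viterbi process to exist. Error rates and training statistics therefore converge for models with long memory, with arbitrarily many hidden states, or with states summed out. Any approximate decoder whose loss in score is $o(N)$ has the same limits. The tolerable cost is polylogarithmic, so the Imry--Ma comparison with $\sqrt n$ does not decide whether the path itself stabilizes.

We have not found the exact exponent. Theorems~\ref{th:main} and~\ref{th:counter} place it between $3/2$ and $2$. The same two exponents arise for private counting under approximate and pure privacy, respectively \cite{BDL,HL}. This suggests that closing the gap requires control of large steps in the running score, whereas our resampling argument controls only small ones.

\end{document}
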